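# On the continuity of damage spreading transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two replicas of a one-dimensional stochastic cellular automaton with two inputs, driven by the same noise. For a family of affine rules that includes the diluted rule 90, the damage is exactly a Domany–Kinzel automaton, in general a non-monotone one. We prove that its transition is continuous: critical damage heals, and surviving damage grows linearly. We also prove that both order parameters are continuous under arbitrary perturbations of the rule, including nonlinear ones. The damaged phase therefore contains an open set of the parameter cube that reaches the critical point of the diluted rule 90. The proof replaces monotonicity and correlation inequalities by linear algebra modulo two and a renormalization inequality for the density of a cluster.

**Key Words:** Damage spreading, directed percolation, stochastic cellular automata, cancellative systems, continuous phase transitions.

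## 1 Introduction

This paper concerns the onset of a permanent difference between two copies of a Boolean automaton that use the same random numbers. The sites of level (time) $t$ are the points $u=(x,t)$ with $x\in\mathbb Z+t/2$. The inputs of $u$ are $u_\pm=(x\pm\frac12,t-1)$.

A *rule* is a probability distribution $\mu$ on the sixteen Boolean functions of two variables. Independent functions $f_u$ with law $\mu$ are attached to the sites, and
$$\sigma(u)=f_u(\sigma(u_-),\sigma(u_+)).$$
Let $p_0,p_1,p_2,p_3$ be the probabilities of output 1 for the inputs $00,01,10,11$. The Domany–Kinzel (DK) model [1] has $p_0=0$ and $p_1=p_2$. Given a second replica $\eta$ with the same $f_u$, the *damage* is $h=\sigma\oplus\eta$, and $h_t$ is the set of damaged sites on level $t$. The damage depends on the whole rule, and not only on the $p_j$.

A damaged phase of the DK model was found numerically in [2]. Grassberger [3] conjectured that damage transitions are generically in the class of directed percolation. Bagnoli [4] showed that the damage equation has the algebraic form of a DK equation, and obtained a mean field phase diagram in the cube $(p_0,p_1,p_3)$. In it, the density and damage lines meet at the critical point $Q$ of the diluted rule 90.

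The correspondence between damage and DK dynamics is exact on the line $p_0=p_3=0$ [5]. Hinrichsen, Weitz and Domany [6] showed that it is exact for a suitable algorithm in the triangle $p_3/2\le p_1\le1-p_3/2$. Their analytical conclusions for other algorithms rest on a comparison principle that they state without proof. Precise simulations of $Q$ are in [7], and a field theory for many replicas is in [8].

These mappings do not show that the transition is continuous. Continuity is a theorem for directed percolation [9] and for attractive (monotone) spin systems [10], but the DK model with $p_3<p_1$ is not attractive. Rigorous work on such systems has given survival at small noise [11, 12] and limit theorems based on duality [11, 13]. Linear spreading is known when a comparison with supercritical oriented percolation is assumed [14]. To our knowledge, extinction at $Q$ has not been proved, nor has the stability of the damaged phase up to $Q$.

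We prove both, by showing that survival alone implies a comparison with oriented percolation. Seeds, steering and the finite-size criterion come from Bezuidenhout and Grimmett [9]. The parity representation is that of cancellative systems [15], and its combination with local noise goes back to [11]. The main new step is the renormalization inequality of Section 3, which takes the place of the FKG inequality and of restriction to boxes.

Section 2 states the theorem and introduces the tools. Sections 3 and 4 contain the proof. Sections 5 and 6 draw the consequences for the phase diagram.

## 2 The damage spreading transition

The basic example is the diluted rule 90, $f=[r<p](\sigma_-\oplus\sigma_+)$, where $r$ is uniform in $[0,1)$ and $[\cdot]$ is an indicator. More generally, we call a rule *affine* if $f=e_0\oplus e_-\sigma_-\oplus e_+\sigma_+$, where the random pair $(e_-,e_+)$ equals

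- $(0,0)$ with probability $q_0>0$;
- $(1,0)$ and $(0,1)$ with probability $q_1\ge0$ each;
- $(1,1)$ with probability $q_2>0$.

The bit $e_0$ is unrestricted. The damage obeys $h(u)=e_-h(u_-)\oplus e_+h(u_+)$, so it is a DK automaton with
$$\tilde p_1=q_1+q_2,\qquad \tilde p_3=2q_1. \tag{1}$$
Let $\theta$ be the probability that damage on a single site never heals, and put $H=\theta\tilde p_1^2/(2q_2)$.

**Theorem.** *Let $\mu_0$ be an affine rule, with constants $\theta$ and $H$, and let $\delta>0$. Every rule $\mu$ sufficiently close to $\mu_0$, affine or not, has the following properties.*

*(a) For any two initial replicas that differ at exactly one site,*
$$\theta-\delta\le \mathbb P\Big(\liminf_{t\to\infty}|h_t|/t>0\Big)\le\mathbb P(h_t\ne\emptyset\text{ for all }t)\le\theta+\delta .$$

*(b) For independent uniformly random initial replicas, $|\mathbb P(h(v)=1)-H|\le\delta$ for all sites $v$ on all sufficiently high levels.*

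The perturbation needs no symmetry. Until the proof of the theorem in Section 4, we work with $\mu_0$ only.

### Clusters

Put $p=1-q_0$ and $a=\min(p,1-p)$. Write $(e_-,e_+)=d_u(b_-,b_+)$. Here $d_u$ is a bit of mean $p$, and the independent pair $(b_-,b_+)$ has the law of $(e_-,e_+)$ conditioned to be nonzero. The site $u$ is *open* if $d_u=1$, and the bond from $u_\pm$ to $u$ is open if $b_\pm=1$.

We generate $d_u$ in two stages. With probability $2a$ the site is *marked*, and then $d_u$ is a fair bit. Otherwise $d_u=[p\ge\frac12]$.

Let $M(u,v)$ be the parity of the number of directed paths from $u$ to $v$ whose bonds and interior sites are open. The *cluster* $X$ of a subset $\xi$ of level 0 consists of the sites $v$ with $\sum_{u\in\xi}M(u,v)$ odd. Its elements are *particles*, and $X_t$ is its part on level $t$. The map $\xi\mapsto X$ is linear modulo 2. For $t\ge1$, the damage grown from $\xi$ is the set of open particles of $X_t$.

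Backward clusters are defined in the same way with time reversed. If $Y$ is the backward cluster of $v$, then on any intermediate level $t$,
$$[v\in X]=\sum_{z\in X_t\cap Y}d_z \pmod 2 .$$
The two directions differ only in whether paired bonds share their end or their start. All the lemmas below hold in both directions. By translation and reflection symmetry, the function
$$g(x,t)=\mathbb P\big(M(0,(x,t))=1\big)$$
is the same in both. We set $g=0$ for $t\le0$.

Stopping times refer to the filtration $\mathcal F_t$ generated by the bonds up to level $t$ and by the marks and bits below level $t$.

We use one elementary fact:

**(F)** If the vectors $v_i$ span a space of dimension $k$ over $\mathbb F_2$, then $\sum_i d_iv_i$ takes each value in that space with probability at least $a^k$.

To see this, select a basis among the $v_i$ and condition on the other bits.

Fix $n$. A *seed* is a set of $2n+1$ consecutive marked particles on one level. Let $X^I$ be the cluster of a uniformly random subset of $I=\{-n,\dots,n\}$. Let $\varepsilon_n$ be the larger of its extinction probabilities in the two directions.

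**Lemma 1.**

*(a) Almost surely, the cluster of a finite set dies or $|X_t|\to\infty$.*

*(b) There is $s=s(n)$ with the following property. Suppose that at a stopping time $\tau$ an interval $J$ contains at least $N$ particles. Then $X_{\tau+s}$ has a seed centred within distance $s$ of $J$, with a conditional probability that tends to 1 as $N\to\infty$, uniformly in the configuration.*

*(c) If single-site clusters survive with positive probability in both directions, then $\varepsilon_n\to0$.*

*Proof.* (a) A configuration of $k$ particles dies in one step with probability at least $(1-p)^k$.

(b) Take $s=2^k-1\ge2n$. For a particle $x$, open $x$ and close all other sites of its level within distance $s$. Open all sites and bonds of its forward cone for $s$ steps, and mark the top row. Since all the $\binom si$ are odd, this produces a seed. The event has a fixed positive probability, and particles more than $2s+2$ apart give independent events.

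(c) Given the environment, the subsets of $I$ whose clusters die form a subspace. Let $k_n$ be its codimension, which is nondecreasing in $n$. Then $X^I$ dies with probability $\mathbb E\,2^{-k_n}$. By (F), a single-site cluster satisfies $\mathbb P(X\text{ dies}\mid\mathcal F_t)\ge\inf_n\mathbb E\,a^{k_n}$. On survival the left side tends to 0, by Lévy's zero-one law. Hence $k_n\to\infty$ almost surely. ∎

In particular, the probability that the cluster of a finite set has a seed on level $t$ tends to its survival probability.

Let $\hat\theta$ be the survival probability of a backward single-site cluster. We recall the self-duality of the DK model [16]. Put $\beta=2q_2/\tilde p_1^2$, so that $1-\beta\tilde p_3=(1-\beta\tilde p_1)^2$. For finite sets $A,B$, with $h^A$ the damage grown from $A$,
$$\mathbb E(1-\beta)^{|h_1^A\cap B|}=(1-\beta\tilde p_1)^{\#\{\text{adjacent pairs in }A\times B\}}.$$
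This is symmetric in $A$ and $B$, and by iteration so is $\mathbb E(1-\beta)^{|h_t^A\cap B|}$.

Start the damage from a product measure of small density $z$, and let $v$ be on level $t$. Self-duality and linearity give, respectively,
$$\beta\,\mathbb P(v\in h_t)=1-\mathbb E(1-z\beta)^{|h_t^{\{0\}}|},\qquad 2\,\mathbb P(v\in h_t)=p\big(1-\mathbb E(1-2z)^{|Y_t|}\big),$$
where $Y$ is a backward single-site cluster. Letting $t\to\infty$, and using extinction versus unbounded growth, we obtain
$$p\hat\theta/2=\theta/\beta=H. \tag{2}$$

### Pruning

Removing particles can increase a cluster at later times, but the following operation is safe in distribution. To *prune* at a stopping time, look at the marks of the current level, choose a finite set $A$ of marked particles, and delete all other particles of that level. The choice may use independent randomness. The process then continues as the cluster of a uniformly random subset of $A$. After pruning to a seed, it is a translate of $X^I$.

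**Lemma 2.** *Let $\tilde X$ be obtained from $X$ by at most $j$ successive prunings. For every set $B$ of sites and every $N\ge0$,*
$$\mathbb P(|X\cap B|\le N)\le\mathbb P(|\tilde X\cap B|\le2^jN).$$
*In particular, $X$ hits $B$ at least as often as $\tilde X$ does. Particles on a pruning level are counted before deletion.*

*Proof.* By induction it suffices to treat one pruning. Condition on everything except the uniform subset $U$ of open sites of $A$. The two processes agree up to the pruning level; let $k$ be the number of their particles in $B$ up to that level.

Above it, their restrictions to $B$ are $\zeta\oplus\phi(U)$ and $\phi(U)$, with $\zeta$ fixed and $\phi$ linear. Suppose that $|\zeta\oplus\phi(U_0)|\le N-k$ for some $U_0$, since otherwise there is nothing to prove. Every $U$ with the same property satisfies $|\phi(U\oplus U_0)|\le2(N-k)$. Finally, $U\oplus U_0$ is uniform. ∎

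Here is a first application. Let $X$ start in $(-\infty,0]$, and let $\tau_x$ be its first visit to an integer $x\ge1$. The visiting particle is marked and open with probability $a$. Pruning to it gives, for all sites $v$ and times $t'$,
$$\mathbb P(v\in X)\ge a\,\mathbb E\big[g(v-(x,\tau_x));\ \tau_x\le t'\big]. \tag{3}$$

## 3 The density of a surviving cluster

In this section $\theta>0$. By (2), $\theta_*=\min(\theta,\hat\theta)>0$. The constants $c,C>0$ depend only on $q_0,q_1,q_2$ and may change from line to line. They never depend on $n$, on $t$, or on the parameter $j$ below. The phrase "for large $t$" allows a threshold that depends on all the other parameters. An interval of integer length $\ell$ is half-open, so it contains $\ell$ sites of each level.

Let $D=D(t)$ be the largest integer such that, in at least one direction, the cluster of the origin reaches distance $D$ by time $t$ with probability at least $\theta_*/4$. Then $D\le t/2$, and $D\to\infty$ by Lemma 1. Define
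$$\rho(t)=\max_{J\text{ of length }D}\ \frac1{tD}\sum_{2t<S\le3t}\ \sum_{x\in J}g(x,S)>0 .$$
We shall show that a small value of $\rho$ must increase under a change of scale.

Choose $s_1=s_1(n)$ such that, in either direction, the cluster of the origin has a seed at time $s_1$ with probability at least $\theta_*/2$. Pruning to this seed and using the maximality of $D$, we get, for large $t$,
$$\mathbb P\big(X^I\text{ reaches distance }2D\text{ by time }\lceil t/2\rceil\big)\le\tfrac12 . \tag{4}$$

**Lemma 3.** *For every sufficiently large $j$ there is $n$ such that, for large $t$ and all $T\in[t,4t]$, $X^I_T$ has a seed centred in $[-3jD,3jD]$ with probability at least $1-j^{-5}$.*

*Proof.* Fix a large $N$. A *stage* runs a copy of $X^I$ until the time $\tau$ at which it reaches distance $2D$ or age $\lceil t/2\rceil$, whichever comes first. It then runs $s$ more steps and is pruned to a seed, which starts the next stage. For large $t$ we have $\tau\ge D$.

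Call a stage *good* if this seed exists and the unpruned copy has more than $2^jN$ particles at all ages $\ge D$. By Lemma 1, this has probability at least $1-\varepsilon_n-o(1)$ as $t\to\infty$. By (4), $\tau=\lceil t/2\rceil$ with probability at least $1/2$.

Put $T'=T-s$. Perform at most $j$ prunings, and none after time $T'-D$. Suppose that the first $j$ stages are good and that at least eight of them have $\tau=\lceil t/2\rceil$. This fails with probability at most $j\varepsilon_n+8j^72^{-j}+o(1)$.

On this event, one of these stages is running at time $T'$, and its age lies between $D$ and $\tau+s+D$. Each earlier stage moved the centre by at most $2D+s/2$. Thus the pruned process has more than $2^jN$ particles in $[-3jD+s,3jD-s]$ at time $T'$.

By Lemma 2, $X^I_{T'}$ has more than $N$ particles there, with the same bound on failure. Lemma 1(b) then gives the seed at time $T$. Choose $j$, $n$, $N$ and $t$ large, in this order. ∎

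Take $j\ge120$ and $n$ as in Lemma 3, and put
$$K=j^4,\qquad \Gamma=41j^3D .$$
A *step* of duration $T\in[t,4t]$ runs from a seed for time $T$, and then prunes to a uniformly chosen seed centred within $3jD$ of the old centre. Set the displacement to 0 if there is no such seed. The displacements are independent, symmetric and bounded by $3jD$.

For any fixed number of steps up to $15K$, two estimates follow. Some step fails with probability at most $15/j\le1/8$. By Chebyshev's inequality, the total displacement exceeds $40j^3D$ with probability at most $1/8$.

Start from the seed at time $s_1$ and divide the remaining time into steps. Lemma 2 shows that a single-site cluster $Y$, in either direction, satisfies
$$\mathbb P\big(Y_S\cap[-\Gamma,\Gamma]\ne\emptyset\big)\ge\theta_*/4\qquad(2t\le S\le15Kt). \tag{5}$$

The next lemma shows that, with suitable probability, the particles counted by $\rho$ occur together.

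**Lemma 4.** *For large $t$ there are a direction, a time $T\in(2t,4t]$ and an interval $W$ of length $4D$ such that the fraction $Z$ of sites of $W$ occupied by marked particles of $X^I_T$ satisfies $\mathbb EZ^2\ge c\rho(t)$.*

*Proof.* Name the directions so that the backward one attains $D(t)$. Fix $1\le k\le D$ and $T>2t$. Let $Y,Y'$ be the backward clusters of the sites $x$ and $x+k$ of level $T$, indexed by elapsed time.

The gap $\min Y'-\max Y$ is an integer that decreases by at most one per step. Until it first equals 1, the two clusters use disjoint sets of independent variables. Up to that time we may therefore treat them as independent.

For independent clusters, with probability at least $\theta_*/8$, $Y$ first reaches distance $D$ from $x$ by time $t$ and does so at $x+D$. At that time $Y'$ has a particle at or to the left of $x+k$ with probability at least $\theta_*/2$, by symmetry. The gap must then have been equal to 1 at an earlier time.

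When the gap first equals 1, the two facing particles have a common neighbour on the next level. With probability at least $q_2^2$ both are open and both bonds to this neighbour are open, so that it belongs to $Y$ and to $Y'$.

Hence there is an event $G$ of probability at least $c$ on which, at a backward stopping time $\kappa\in[1,t]$, the clusters share a particle $x+\Delta$ with $|\Delta|\le D$. The joint law of $G,\kappa,\Delta$ does not depend on $x$ or $T$.

Condition on this exploration and on $X^I_{T-\kappa}$. We have
$$\big([x\in X^I_T],\,[x+k\in X^I_T]\big)=\sum_{z\in X^I_{T-\kappa}}d_z\,\big([z\in Y_\kappa],[z\in Y'_\kappa]\big)\pmod 2 .$$
If $x+\Delta\in X^I_{T-\kappa}$, then by (F) this equals $(1,1)$ with probability at least $a^2$.

A site $v$ with $M(0,v)=1$ belongs to $X^I$ with conditional probability $1/2$. Therefore $\mathbb P(v\in X^I)\ge g(v)/2$, and
$$\mathbb P(x,x+k\in X^I_T)\ge\tfrac12a^2\,\mathbb E\big[g(x+\Delta,T-\kappa);G\big].$$

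Let $J$ attain $\rho(t)$, and put $W=J+[-D,2D]$. Sum over $x\in J+[-D,D]$, over $2t<T\le4t$ and over $1\le k\le D$. For every value of $(\Delta,\kappa)$, the arguments of $g$ cover $J\times(2t,3t]$. Thus
$$\sum_{2t<T\le4t}\mathbb E|X^I_T\cap W|^2\ge c\rho(t)\,tD^2 .$$
Take the best $T$. Requiring marks costs at most a factor $(2a)^2$. ∎

**Lemma 5.** *For large $t$ there is an interval $W'$ of integer length $\ell\le Cj^3D$ such that*
$$\sum_{x\in W'}g(x,S)\ge cD\min\big(K\rho(t),\sqrt{\rho(t)}\big)\qquad(5Kt\le S\le15Kt).$$

*Proof.* Use the direction, $T$, $W$ and $Z$ of Lemma 4, and put
$$\lambda=\min\Big(1,\frac1{4K\sqrt{\mathbb EZ^2}}\Big).$$
Prune the cluster of the origin to a seed at time $s_1$, and make up to $K$ trials of duration $T$. At the end of a trial, compute $Z$ relative to the centre of its seed.

- With probability $\lambda Z$, *accept*: prune to the set $A$ of marked particles in the translate of $W$, and prune no more.
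- Otherwise, complete a step as defined above and begin the next trial.

Each trial is accepted with probability $\lambda\mathbb EZ\le1/(4K)$. So every one of the $K$ trials takes place, with its centre in $[-\Gamma,\Gamma]$, with probability at least
$$\tfrac{\theta_*}2\big(1-\tfrac14-\tfrac18-\tfrac18\big)=\tfrac{\theta_*}4 .$$
Count only acceptances from such centres. The expected size of the accepted set is at least
$$K\cdot\tfrac{\theta_*}{4}\cdot4D\lambda\,\mathbb EZ^2\ \ge\ cD\min\big(K\rho(t),\sqrt{\rho(t)}\big).$$

The time $S'$ that remains until $S$ lies in $[2t,15Kt]$. Given $A$, a site $y$ of level $S$ is occupied with probability $\frac12\mathbb P((y+Y_{S'})\cap A\ne\emptyset)$, where $Y$ is a backward cluster of the origin.

If $Y_{S'}$ contains some $y_0\in[-\Gamma,\Gamma]$, this intersection is nonempty for all $y\in A-y_0$. By (5), the expected number of particles within distance $\Gamma$ of $A$ is therefore at least $\theta_*|A|/8$. These particles lie in $W'=W+[-2\Gamma,2\Gamma]$. Apply Lemma 2 to each site of $W'$. ∎

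**Proposition 6.** *There is an unbounded sequence of times along which $\rho(t)\ge c$.*

*Proof.* Put $t'=5Kt$ and $D'=D(t')$, and use a direction that attains $D'$. The cluster of the origin visits each integer $x\in[1,D']$ by time $t'$ with probability at least $\theta_*/8$.

If $2t'<S\le3t'$ and $\tau_x\le t'$, then $S-\tau_x\in[5Kt,15Kt]$. By (3), the bound of Lemma 5 therefore holds at these times $S$, with a smaller $c$, for each of the intervals
$$W'+i\ell,\qquad 0\le i\le\lfloor D'/\ell\rfloor .$$
(For $i=0$ it is Lemma 5 itself.) Their union is an interval $U$ of length greater than $D'$.

Cover $U$ by at most $2|U|/D'$ intervals of length $D'$, and choose the best one. Since $\ell\le Cj^3D$ and $K=j^4$, we obtain the renormalization inequality
$$\boxed{\ \rho(5j^4t)\ \ge\ c\,\min\Big(j\,\rho(t),\ j^{-3}\sqrt{\rho(t)}\Big)\ } \tag{6}$$
for large $t$, with $c$ independent of $j$.

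Fix $j\ge2/c$. The right side of (6) is increasing in $\rho(t)$, and it is at least $2\rho(t)$ when $\rho(t)$ is below a positive constant. Iterating from a large $t_0$ proves the claim. ∎

This conclusion does not involve seeds, so $n$ may be chosen afresh from now on.

The scale $D$ describes typical clusters. We also need to control the rare fast ones, which transmit dependence. Let $\bar R_t$ be the rightmost position reached by time $t$ by the cluster of any single site of $(-\infty,0]$. Let $L(t)$ be the larger of the values of $\mathbb E\bar R_t$ in the two directions. Then $L(t)\ge cD(t)\to\infty$.

We use the usual restart argument for edges [17]. Any later particle is connected through $M$ to a particle of the current level. Hence $\bar R_{t+t'}$ is bounded by $\bar R_t$ plus an independent copy of $\bar R_{t'}$. Restarting at the first visit to $x$ likewise gives
$$\mathbb P(\bar R_t\ge x+y)\le\mathbb P(\bar R_t\ge x)\,\mathbb P(\bar R_t\ge y)$$
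for positive integers $x,y$. Together with Markov's inequality, this yields, for large $t$,
$$L(t+t')\le L(t)+L(t'),\qquad \mathbb E\bar R_t^2\le CL(t)^2 . \tag{7}$$

Let $m(t)=\sum_xg(x,t)$ be the mean size of a single-site cluster.

**Proposition 7.** *There is an unbounded set $\mathcal T$ of times at which $m(t)\ge cL(t)$.*

*Proof.* Take $t$ from Proposition 6, and let $J$ attain $\rho(t)$. By reflection we may assume that its midpoint is nonnegative.

Let $X$ start in $(-\infty,0]$, and let $R_{t'}\ge0$ be its furthest advance to the right by time $t'$. Apply (3) with $x=iD$, $i\ge1$, and sum over $v$ in the disjoint strips above $J+iD$. This gives
$$\sum_{2t<S\le3t+t'}\mathbb E|X_S\cap(0,\infty)|\ \ge\ c\,tD\sum_{i\ge1}\mathbb P(R_{t'}\ge iD)\ \ge\ c\,t\,(\mathbb ER_{t'}-D). \tag{8}$$

First let $X$ start from a uniformly random subset of $(-\infty,0]$, in the direction that attains $L(t)$, and take $t'=t$. A site reached from some initial site is occupied with conditional probability $1/2$, so $\mathbb ER_t\ge L(t)/2$.

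On the other hand, $y>0$ can be occupied only if its cluster in the opposite direction reaches $(-\infty,0]$. Each term on the left of (8) is therefore at most $2\,\mathbb ER'_{4t}$, where $R'$ is the advance of a single-site cluster in that opposite direction. Hence
$$\mathbb ER'_{4t}\ge cL(t)-CD .$$

Now apply (8) to this single-site cluster, with $t'=4t$. It gives
$$\max_{2t<S\le7t}m(S)\ge cL(t)-CD .$$
The same maximum is at least $\rho(t)D\ge cD$. A convex combination of the two bounds shows that it is at least $cL(t)$. Finally, $L(S)\le7L(t)$ by (7). ∎

## 4 The finite-size criterion

**Proposition 8.** *Suppose $\theta>0$. There is $C_0$ with the following property. For every $\delta>0$ and all sufficiently large $N$, there are arbitrarily large integers $\ell$, each with an even $T$, as follows. Let $\xi$ be any subset of level 0 with more than $N$ sites in $[-\ell,\ell)$, and let $X$ be the cluster of its open sites. With probability at least $1-\delta$:*

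*(i) $X_T$ has more than $N$ particles in each of $[-2\ell,0)$ and $[0,2\ell)$;*

*(ii) the backward clusters of all sites of $[-2\ell,2\ell]$ on level $T$ stay in $[-C_0\ell,C_0\ell]$ down to level 0.*

*Proof.* Take a large $t\in\mathcal T$, and write $L=L(t)$. We have $\mathbb E|X^I_t|\ge m(t)/2\ge cL$, while $\mathbb E|X^I_t|^2\le CL^2$ by (7). The Paley–Zygmund inequality gives $\mathbb P(|X_t^I|\ge cL)\ge c$.

Apply Lemma 1(b) to a large fixed number of the leftmost particles, and to the same number of the rightmost ones. With probability at least $c$, $X^I_{t+s}$ then has two seeds at distance at least $cL$.

There is at least one seed at time $t+s$ with probability at least $1-2\varepsilon_n$. Conditionally on this, let $V$ be the centre of the rightmost seed. The leftmost centre has the law of $-V$, so $2\,\mathbb EV$ is the mean distance between the two. For large $n$ and $t$, therefore,
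$$\nu:=\mathbb EV\ge cL,\qquad \mathbb EV^2\le CL^2 .$$

Let $A$ be large. Put $\ell=\lceil AL\rceil$ and $K=\lceil C_1A\rceil$, where the constant $C_1$ is chosen so that $K\nu\ge4\ell$. Next choose $n$ with $2(K+1)\varepsilon_n\le\delta/10$. Then choose $N$ so large that, by Lemma 1(b), $X_s$ has a seed centred within $\ell+s$ of the origin with probability at least $1-\delta/10$. The time $t$ is chosen last.

Fix one target interval and prune to this seed. Make $K$ moves, each of duration $t+s$. Let $z_k$ be the position of the current seed relative to the centre of the target, so that $|z_0|\le3\ell$. Prune to the rightmost seed if $z_k\le0$, and to the leftmost seed otherwise.

Conditionally on all the seeds existing, $z_k$ has drift $+\nu$ when $z_k\le0$ and drift $-\nu$ otherwise. By Doob's inequality, its martingale part stays within $\ell/4$ of zero with probability at least $1-CK/A^2\ge1-C/A$.

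On that event $z_k$ must change side, because $K\nu\ge4\ell$. Considering the last change of side, we get
$$|z_K|\le\nu+\ell/2\le3\ell/4 .$$

Finally, run the last seed for a time $s_2$, bounded independently of $t$, such that it produces more than $2^{K+1}N$ particles with probability at least $1-2\varepsilon_n$. Choose the parity of $s_2$ so that $T=s+K(t+s)+s_2$ is even. For large $t$ these particles lie in the target.

We have made $K+1$ prunings. By Lemma 2, the unpruned cluster fails to have more than $N$ particles in this target with probability at most $\delta/5+C/A$. The other target is treated in the same way.

For (ii), note that $T\le2Kt$. The backward advance on either side is dominated by a sum of $2K$ independent copies of $\bar R_t$. By (7) and Chebyshev's inequality, this sum exceeds $3KL$ with probability at most $C/K$. Moreover, $2\ell+3KL\le C_0\ell$ with $C_0$ independent of $\delta$. Taking $A$ large completes the proof. ∎

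Condition (ii) makes the event local. The intersection of (i) and (ii) depends only on $\xi$ and the environment in the box $[-C_0\ell-1,C_0\ell+1]\times[0,T]$.

**Proof of the theorem.** There are finitely many Boolean functions. So for any $\varepsilon>0$, every $\mu$ close enough to $\mu_0$ can be written as $(1-\varepsilon)\mu_0+\varepsilon\mu'$ for some rule $\mu'$. We sample the environment of $\mu_0$, and then independently declare each site a *defect* with probability $\varepsilon$. A defect uses a function drawn from $\mu'$. The $\sigma$-field $\mathcal F_t$ now also includes the initial replicas and all the variables below level $t$.

Define
$$X(u)=b_-h(u_-)\oplus b_+h(u_+).$$
Then $h(u)=d_uX(u)$ except at defects. By linearity, a defect $u$ can add only $M(u,v)$ to $X(v)$. Consequently, if (ii) holds and the box contains no defect, $X$ agrees on the targets with the unperturbed cluster of Proposition 8. This is true whatever happens outside the box.

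*Upper bounds.* For fixed $S$, a light cone of height $S$ contains a defect with probability at most $C\varepsilon S^2$. The survival probability is therefore at most the unperturbed probability of surviving $S$ steps, plus $C\varepsilon S^2$. This proves the upper bound in (a).

Similarly, $\mathbb P(h(v)=1)\le\mathbb P(Y_S\ne\emptyset)+C\varepsilon S^2$ for a backward single-site cluster $Y$. By (2), this settles the case $\theta=0$. Assume from now on that $\theta>0$.

*Comparison with percolation.* Fix an even level $t_1$. To the block $(y,k)$, with $y\in\mathbb Z+k/2$, attach the window $[2\ell y-\ell,2\ell y+\ell)$ on level $t_1+kT$. Call the window *full* if $X$ has more than $N$ particles in it.

Call the block *open* if its window is not full, or if the translated event of Proposition 8 occurs and its box has no defect. A full window with an open block makes the windows $(y\pm\frac12,k+1)$ full.

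Given $\mathcal F_{t_1+kT}$, the blocks of row $k$ have a range of dependence bounded in terms of $C_0$. Each is open with probability arbitrarily close to 1, if we first choose the parameters in Proposition 8 and then choose $\varepsilon$.

A field with a fixed range of dependence and marginals tending to 1 dominates product measures with densities tending to 1 [18]. Applying this row by row, we see that the open blocks dominate independent oriented site percolation with parameter as close to 1 as we wish. For that model, the survival probability tends to 1 with the parameter. On survival, the number of sites reached in row $k$ almost surely grows linearly in $k$ [17].

*Part (a).* Given $N$, choose $t_1$ so that the unperturbed cluster has more than $N$ particles at time $t_1$ with probability close to $\theta$. Take $\ell>t_1$, and then take $\varepsilon$ small. The first window is full with probability close to $\theta$.

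By the comparison, the number of full windows then grows linearly with conditional probability close to 1. Since $|X_{t+1}|\le2|h_t|$ and $|h_{t+1}|\le2|h_t|$, linear growth of $|h_t|$ follows at all times.

*Part (b).* Take $t_1=2$. Without defects, $X_2$ has positive density and a finite range of dependence. For large $\ell$ and small $\varepsilon$, the full windows of row 0 thus dominate a product measure of density close to 1.

Reading percolation paths backwards, we find that every window of every row is full with probability at least $1-\delta'$, where $\delta'$ is as small as we wish. By translation invariance, the same is true of every interval of length $2\ell$ on these levels.

Choose $S_0$ so large that, for $S\ge S_0$, the backward cluster $Y_S$ is empty with probability within $\delta'$ of $1-\hat\theta$, and contains $2\ell$ consecutive sites with probability within $\delta'$ of $\hat\theta$. This is possible by Lemma 1.

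For $v$ on a high level $t$, choose $S\in[S_0,S_0+T)$ such that $t-S$ is a block level. If there is no defect in the backward cone of height $S$, then
$$h(v)=d_v\sum_{z\in X_{t-S}\cap Y_S}d_z\pmod 2,$$
where $Y$ is now started at $v$.

The sets $X_{t-S}$ and $Y_S$ are independent. Outside an event of probability $C\delta'$, either $Y_S$ is empty or the sum has more than $N$ terms. In the second case its parity has bias at most $|1-2p|^N$. Hence
$$\big|\mathbb P(h(v)=1)-p\hat\theta/2\big|\le C\delta'+|1-2p|^N+C\varepsilon(S_0+T)^2 .$$
By (2), this proves (b). ∎

## 5 The phase diagram

We first apply the theorem within the affine family. By (1), this family is parametrized by the triangle
$$\tilde p_3\ge0,\qquad \tilde p_3/2<\tilde p_1<1-\tilde p_3/2 .$$
This is the triangle of [6] without its two slanted sides.

**Corollary 1.** *On this triangle, the survival probability $\theta$ and the asymptotic Hamming distance $H$ are continuous. The damaged phase is relatively open, and $\theta=H=0$ on its relative boundary. Damage that survives from a single site almost surely grows linearly.*

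*Proof.* Continuity follows by taking $\mu$ affine in the theorem. The last statement follows by taking $\mu=\mu_0$ and letting $\delta\to0$. ∎

Because the damage is itself a DK automaton, Corollary 1 also proves that the density transition of the DK model is continuous in this triangle.

For the diluted rule 90, put
$$\mathcal A=\{p\in(0,1):\theta(p)>0\},\qquad p_c=\inf\mathcal A .$$
Comparison with a branching process gives $p_c\ge1/2$. Bramson and Neuhauser [12] proved survival for $p$ close to 1, so $p_c<1$. The numerical estimate in [7] is $p_c\approx0.8094$. Corollary 1 shows that $\mathcal A$ is open and that
$$\theta(p_c)=H(p_c)=0 .$$

Now consider the algorithms of [4]:
$$f(0,0)=[r_0<p_0],\qquad f(0,1)=f(1,0)=[r_1<p_1],\qquad f(1,1)=[r_3<p_3]. \tag{9}$$
The uniform variables $r_0,r_1,r_3$ may have any joint law. They are independent in case *i* of [4], and equal in case *ii*. These rules are in general not affine, and their damage is not an autonomous process.

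We say that *damage spreads* if single-site damage grows linearly with positive probability and, from independent uniform replicas, the Hamming distance has a positive lower limit.

**Corollary 2.** *There is a relatively open subset of the cube $(p_0,p_1,p_3)$, containing $(0,p,0)$ for every $p\in\mathcal A$, on which damage spreads for all the algorithms (9). The point $Q=(0,p_c,0)$ lies on its boundary. The survival probability and the upper limit of the Hamming distance tend to zero as $Q$ is approached from any direction, uniformly over these algorithms.*

*Proof.* The function (9) differs from $[r_1<p](\sigma_-\oplus\sigma_+)$ with probability at most $p_0+p_3+|p_1-p|$. Apply the theorem at each $p\in\mathcal A$ and at $p=p_c$. ∎

Thus damage spreads at points with $p_3>0$ arbitrarily close to $Q$. In [4] this was a prediction of a mean field approximation, and in [6] it depended on the unproved comparison principle.

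## 6 The $p_0>0$ case

The theorem does not require an absorbing state for the spins, and the open set of Corollary 2 already contains points with $p_0>0$. Exchanging the states 0 and 1 gives a second such set, around the points $(1,1-p,1)$ with $p\in\mathcal A$. Both regions predicted in [4] are therefore present, with the corresponding boundary points $Q$ and $Q'=(1,1-p_c,1)$.

With a single random number one can say more. On the whole plane $p_3=p_0$, the rule (9) becomes
$$f=[r<p_0]\oplus\big([r<p_1]\oplus[r<p_0]\big)(\sigma_-\oplus\sigma_+).$$
If $0<|p_1-p_0|<1$, this rule is affine, with $q_1=0$ and $q_2=|p_1-p_0|$. The theorem gives three conclusions for this algorithm:

- Damage spreads in a three-dimensional neighbourhood of each point of the plane with $|p_1-p_0|\in\mathcal A$.
- Damage heals on the two segments $|p_1-p_0|=p_c$ of the plane.
- Both order parameters tend to zero when these segments are approached from any direction in the cube.

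## 7 Conclusions and perspectives

We have shown that, for affine two-input automata, survival of the damage implies a finite-size criterion that is stable under every small change of the rule. The damage transition in this family is continuous, as it is in directed percolation, and the damaged phase persists under nonlinear perturbations arbitrarily close to the critical point.

The result does not identify critical exponents, so it establishes only the continuity part of Grassberger's conjecture, and only at affine rules. The neighbourhoods in the theorem are not explicit, so the tangency and reentrance predicted in [4] remain unproved. We have also not shown that $\mathcal A$ is an interval. Can inequality (6) be extended to rules for which the damage is not linear? This would be a first step towards continuity along the whole damage line.
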